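\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\C{\mathbb C}
\def\eps{\varepsilon}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{The spectrum of a complex base and the constant $3/4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Z_{\beta,M}$ be the set of infinite representations of $0$ in base $\beta$ with digits $-M,\ldots,M$. For a real base $\beta>1$ and $M\ge\lceil\beta\rceil-1$, Frougny and Pelantov\'a proved that a finite B\"uchi automaton recognizes $Z_{\beta,M}$ exactly when $\beta$ is a Pisot number. They asked how many digits are needed when the base is complex.

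We prove that there is an absolute constant $M_0$ with the following property. If $\beta$ is non-real, $|\beta|>1$, and $M\ge\max\{M_0,|\beta|^2-\frac34\}$, then $Z_{\beta,M}$ is recognizable if and only if $\beta$ is a complex Pisot number.

The constant $\frac34$ is optimal. In particular, the expected bound $M\ge\lceil|\beta|^2\rceil-1$ is not sufficient, so the theorems of Akiyama--Komornik and Feng on the spectrum do not carry over to the plane with this bound. A non-real root of $X^4+5X^2+3X-4$, with $M=5$, is a counterexample.
\end{abstract}

\section{Introduction}

Given a base $\beta\in\C$ with $|\beta|>1$ and an integer $M\ge1$, put $A_M=\{-M,\ldots,M\}$. We study the \emph{spectrum}
$$S_M(\beta)=\Bigl\{\sum_{k=0}^n a_k\beta^k \mid n\in\N,\ a_k\in A_M\Bigr\}$$
and the set of representations of zero
$$Z_{\beta,M}=\Bigl\{z_1z_2\cdots \mid \sum_{i\ge1}z_i\beta^{-i}=0,\ z_i\in A_M\Bigr\}.$$

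Spectra of real bases go back to Erd\H{o}s, Jo\'o and Komornik~\cite{EJK}. Building on~\cite{EK}, Akiyama and Komornik~\cite{AK} showed that for $\beta>1$ the set $S_M(\beta)$ has an accumulation point precisely when $\beta<M+1$ and $\beta$ is not Pisot. Feng~\cite{Feng} proved that it is then dense. This led to the following characterization, whose sufficiency part is due to Frougny~\cite{Fr}.

\begin{theorem}[Frougny and Pelantov\'a \cite{FP}]\label{real}
Let $\beta>1$ and $M\ge\lceil\beta\rceil-1$. A finite B\"uchi automaton recognizes $Z_{\beta,M}$ if and only if $\beta$ is a Pisot number.
\end{theorem}

Less is known when $\beta$ is not real. Za\"imi~\cite{Zaimi} proved that $\beta$ is a complex Pisot number if and only if $0$ is isolated in $S_M(\beta)$ for \emph{every} $M$. Charlier, Cisternino, Mas\'akov\'a and Pelantov\'a~\cite{CCMP} proved that, in any complex base, $Z_{\beta,M}$ is recognizable if and only if $S_M(\beta)$ has no accumulation point. For a non-real $\beta$ which is not complex Pisot, it therefore makes sense to define
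$$M(\beta)=\min\{M \mid S_M(\beta)\text{ has an accumulation point}\}.$$
The last open question of~\cite{FP} asks for the size of this number.

The natural guess is that $|\beta|^2$ takes over the role of $\beta$, so that $M(\beta)\le\lceil|\beta|^2\rceil-1$. The bound $|\beta|^2-1$ is the one given by counting points in a disc, see~\cite{Zaimi,HP}. It is also exact for purely imaginary bases, because then $S_M(\beta)=S_M(|\beta|^2)+\beta S_M(|\beta|^2)$.

\bigskip

We show that this guess is false, and we find the correct constant. Our main result, Theorem~\ref{main}, is the following counterpart of Theorem~\ref{real}.

\begin{quote}
\emph{There is an absolute constant $M_0$ such that, for every non-real base $\beta$ and every $M\ge\max\{M_0,|\beta|^2-\frac34\}$, a finite B\"uchi automaton recognizes $Z_{\beta,M}$ if and only if $\beta$ is a complex Pisot number. No larger constant can replace $\frac34$.}
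\end{quote}

In terms of the minimal alphabet, this gives
$$\limsup_{|\beta|\to\infty}\,\bigl(M(\beta)-|\beta|^2\bigr)=\tfrac14,$$
see Corollary~\ref{minimal}. The constant arises as the maximum of $t-t^2$. More precisely, put $t=2|\re\beta|$ and $\kappa=M+1-|\beta|^2$, and fix $\eps>0$. For large $M$ the Pisot characterization holds whenever $\kappa\ge\max\{\eps,t-t^2\}$, Theorem~\ref{spectrum}. It fails for pairs $(t,\kappa)$ approaching any point of the region $0<\kappa<t-t^2$, Theorem~\ref{exceptions}.

The constant $M_0$ comes from a compactness argument and we do not compute it. So the bound $|\beta|^2-\frac34$ is established for all but finitely many alphabets, and the remaining ones are left open.

\bigskip

As in Erd\H{o}s--Komornik~\cite{EK} and Akiyama--Komornik~\cite{AK}, the proof transfers representations of $0$ to a conjugate $\gamma$ of $\beta$, and chooses signs so that their values at $\gamma$ grow. We work in coordinates adapted to $(X-\beta)(X-\overline\beta)$. Such coordinates are also used for the self-covering parallelograms of collinear fractals, see~\cite{EJS} and \cite[Section~2]{Esp}.

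The new difficulty is that, with so few digits, our choices of sign cannot produce growth at every step. We estimate what is gained or lost in each direction of the plane, and prove that the average over all directions is positive.

\section{Preliminaries}

\subsection{Automata and numbers}

A \emph{finite B\"uchi automaton} is a finite directed graph with edges labeled by letters, in which some vertices are initial and some are terminal. It recognizes the labels of the infinite paths that start at an initial vertex and visit terminal vertices infinitely often. A set recognized by such an automaton is called \emph{recognizable}.

A non-real algebraic integer $\beta$ with $|\beta|>1$ is a \emph{complex Pisot number} when its conjugates other than $\beta$ and $\overline\beta$ all lie in the open unit disc. We use two known results. The second one is proved by an argument of Garsia~\cite{Garsia}.

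\begin{theorem}[{\cite[Section~3]{CCMP}}]\label{equiv}
Let $\beta\in\C$, $|\beta|>1$. The set $Z_{\beta,M}$ is recognizable if and only if $S_M(\beta)$ has no accumulation point.
\end{theorem}

\begin{theorem}[{\cite[Theorem~3.6]{FP}}]\label{pisot}
If $\beta$ is a complex Pisot number, then $S_M(\beta)$ has no accumulation point, for every $M$.
\end{theorem}

We write $\{t\}$ for the fractional part of $t$ and $\|t\|$ for its distance to $\Z$.

\subsection{Carries}

From now on $\beta$ is non-real and $|\beta|>1$. Changing $\beta$ into $-\beta$ affects neither the spectrum nor the Pisot property, so we assume $\re\beta\ge0$. Put
$$q=|\beta|^2,\qquad t=2\re\beta,\qquad \kappa=M+1-q,\qquad g(X)=X^2-tX+q.$$
Then $g(\beta)=0$ and $0\le t<2\sqrt q$.

A \emph{state} is a pair $(u_{-1},u_0)$ of real numbers. A \emph{continuation} of it is a finite or infinite real sequence $u_1,u_2,\ldots$ whose \emph{digits}
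$$z_n=u_n-tu_{n-1}+qu_{n-2}\qquad(n\ge1)$$
are integers. Once the earlier terms are known, the possible values of $u_n$ form a coset of $\Z$. A \emph{carry sequence} is a continuation of $(0,0)$. Adding a carry sequence to a continuation of a state gives another continuation of the same state.

To a carry sequence we attach the polynomials
$$P_n(X)=\sum_{k=1}^n z_kX^{n-k},\qquad U_n(X)=\sum_{k=1}^n u_kX^{n-k}.$$
We have $P_n=U_n-tU_{n-1}+qU_{n-2}$, and hence
\begin{equation}\label{division}
P_n(X)=g(X)U_{n-2}(X)+u_{n-1}(X-t)+u_n,\qquad P_n(\beta)=u_n-\overline\beta u_{n-1}.
\end{equation}
A word over $A_M$ represents $0$ if and only if the sequence $P_n(\beta)$ is bounded. Since $\beta$ is non-real, this happens if and only if its carry sequence is bounded.

\section{Spectrum and conjugates of the base}

In this section we prove the following theorem.

\begin{theorem}\label{spectrum}
For every $\eps\in(0,1]$ there is a constant $M_0(\eps)$ with the following property. If $M\ge M_0(\eps)$, if
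\begin{equation}\label{hyp}
\kappa\ge\max\{\eps,\ t-t^2\},
\end{equation}
and if $S_M(\beta)$ has no accumulation point, then $\beta$ is a complex Pisot number.
\end{theorem}

\subsection{Trapped numbers}

An infinite carry sequence is \emph{admissible} if its terms lie in $[-2,2]$ and its digits lie in $A_M$. A number $\gamma\in\C$ is \emph{trapped} if the values $U_n(\gamma)$ are bounded, uniformly in $n$ and in the admissible sequence.

\begin{lemma}\label{trapped}
Assume \eqref{hyp} and $M\ge3$.
\begin{enumerate}
\item Every trapped number $\gamma$ satisfies $|\gamma|\le2$.
\item If $S_M(\beta)$ has no accumulation point, then $\beta$ is an algebraic integer, and all its conjugates other than $\beta,\overline\beta$ are trapped.
\end{enumerate}
\end{lemma}

\begin{proof}
We first construct an admissible sequence with $u_1=1$ and $|u_n|\le1$ for all $n$. Put $s=\min\{t,1\}$ and
$$H=\{(a,b)\mid |a|\le1,\ |b|\le1,\ |b-sa|\le1\}.$$
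Since $(0,1)\in H$, it suffices to find, for each $(a,b)\in H$, a number $c$ with $(b,c)\in H$ and $c-tb+qa\in A_M$.

By symmetry let $b\ge0$. Then $(b,c)\in H$ for all $c\in[sb-1,1]$. The corresponding values of $c-tb+qa$ fill an interval of length at least $1$. Its left end is $qa-(t-s)b-1\le q-1\le M$. With $\alpha=\max\{-a,0\}$ we have $b\le1-s\alpha$, so
$$tb-qa\le t(1-s\alpha)+q\alpha\le\max\{t,\ q+t-ts\}\le M+1 .$$
Here we used \eqref{hyp} and $t<2\sqrt{M+1}\le M+1$. The right end of the interval is therefore at least $-M$, and the interval meets $A_M$.

1) For this sequence and $|\gamma|>2$, we have $|U_n(\gamma)|\ge|\gamma|^{n-1}\bigl(1-\frac1{|\gamma|-1}\bigr)\to\infty$.

2) By \eqref{division}, the values $P_n(\beta)$ of all admissible sequences form a bounded subset of $S_M(\beta)$, hence a finite set. For the sequence above, $P_n$ is monic of degree $n-1$, and $\beta$ is a root of some $P_n-P_{n'}$ with $n>n'$. So $\beta$ is an algebraic integer. If $\gamma\ne\beta,\overline\beta$ is a conjugate, the values $P_n(\gamma)$ also form a finite set. Since $g(\gamma)\neq0$, formula \eqref{division} shows that $\gamma$ is trapped.
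\end{proof}

It remains to show that no number of modulus at least $1$ is trapped.

\subsection{Blocks}

In this subsection and the next, $q\ge10^4$ and $\kappa\ge0$. Put
$$\eta=\frac{2t+3}q,\qquad \theta=\frac{1+t\|t\|}q .$$
From $t<2\sqrt q$ we get
\begin{equation}\label{sizes}
\eta\le\tfrac1{20},\qquad t\eta\le9,\qquad \eta^2\le17\theta,\qquad \eta\|t\|\le2\theta .
\end{equation}

\begin{definition}
A state $(u_{-1},u_0)$ is \emph{safe} if $|u_0|\le1-\eta$ and $|qu_{-1}-tu_0|\le q-3$. A \emph{block} from a safe state is a continuation $u_1,\ldots,u_k$ of it, with $1\le k\le6$, such that the terms lie in $[-2,2]$, the digits lie in $A_M$, and the state $(u_{k-1},u_k)$ is safe.
\end{definition}

The state $(0,0)$ is safe, and an infinite concatenation of blocks starting from it is admissible. Blocks will always be identified by the following test.

\begin{lemma}\label{test}
Let $u_1,\ldots,u_k$, $1\le k\le6$, be a continuation of a safe state, with terms in $[-2,2]$ and $|u_k|\le1-\eta$. Suppose that each index $i\ge1$ with $|u_i|>1-\eta$ satisfies one of the conditions
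\begin{center}
{\rm(a)} $|qu_i-tu_{i+1}|\le q-3$, \qquad {\rm(b)} $i\le k-2$ and $|z_{i+2}|\le M$.
\end{center}
Then $u_1,\ldots,u_k$ is a block.
\end{lemma}

\begin{proof}
Condition (a) holds for $i=-1$. By the choice of $\eta$, it also holds whenever $0\le i<k$ and $|u_i|\le1-\eta$. For $i\le k-2$ it implies $|z_{i+2}|\le q-1\le M$. For $i=k-1$ it says that the last state is safe.
\end{proof}

The next lemma shows that the first term can be given a favorable sign, up to an error of order $\theta$.

\begin{lemma}\label{short}
Let $x\in[-\frac12,\frac12]$ be a possible first term after a safe state, and let $e_1,e_2\in[-1,1]$. There is a block from this state, of length $k\le2$, such that
$$\sum_{i=1}^k u_ie_i\ge|xe_1|-600\,\theta .$$
\end{lemma}

\begin{proof}
By symmetry let $e_1\ge0$. If $x\ge0$, take the block $(x)$. Otherwise write $x=-\delta$. If $\delta\ge\eta$, take $(1-\delta)$. If $\delta e_1\le300\theta$, take $(x)$.

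We may thus assume $0<\delta<\eta$ and $\delta e_1>300\theta$. Put $\rho=\|t\|+4\eta$, so that $\rho\le1-\eta$. By \eqref{sizes}, $\eta\rho\le70\theta$ and $t\rho+3\le39q\theta$. Hence
\begin{equation}\label{room}
e_1\ge4\rho,\qquad q\delta\ge t\rho+3 .
\end{equation}
By Lemma~\ref{test}(a), every continuation $(1-\delta,v)$ with $-\rho\le v\le1-\eta$ is a block. Let $x'\in[-\frac12,\frac12]$ be a possible second term after $x$. We distinguish three cases, and in each we obtain a sum at least $\delta e_1$.
\begin{itemize}
\item $|e_2|\le e_1/2$. Take $(1-\delta,v)$ with $v\in[-\eta,1-\eta)$. The sum is at least $(\frac12-\delta)e_1$.
\item $|x'|<4\eta$. The possible terms after $1-\delta$ form the coset $x'+t+\Z$, which contains some $v$ with $|v|\le\rho$. The block $(1-\delta,v)$ gives at least $(1-\delta)e_1-\rho\ge(\frac34-\delta)e_1$.
\item $|e_2|>e_1/2$ and $|x'|\ge4\eta$. The coset $x'+\Z$ contains a number $v$ with the sign of $e_2$ and $4\eta\le|v|\le1-4\eta$. The block $(x,v)$ gives at least $(2\eta-\delta)e_1$.\qedhere
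\end{itemize}
\end{proof}

\subsection{Averaging over directions}

Fix $\gamma$ with $|\gamma|\ge1$ and a number $h>0$, and put $y=1/\gamma$. For $\omega$ on the unit circle, the \emph{gain} of a block $u=(u_1,\ldots,u_k)$ in the direction $\omega$ is
$$G_\omega(u)=\sum_{i=1}^k u_ie_i,\qquad\text{where } e_i=\re(\omega y^{i-1}).$$
Writing $k(u)$ for the length of $u$, we define
$$\lambda(\omega)=\min\Bigl\{h,\ \inf_s\,\max_u\,\bigl(G_\omega(u)-(k(u)-1)h\bigr)\Bigr\}.$$
Here $s$ runs over the safe states and $u$ over the finitely many blocks from $s$. The function $\lambda$ is Lipschitz, and $\lambda(-\omega)=\lambda(\omega)$. By Lemma~\ref{short},
\begin{equation}\label{floor}
\lambda\ge-600\,\theta-h .
\end{equation}

\begin{lemma}\label{average}
If the mean $\overline\lambda$ of $\lambda$ over the unit circle is positive, then $\gamma$ is not trapped.
\end{lemma}

\begin{proof}
Put $\zeta=y/|y|$ and $L_n(\omega)=\sum_{i=0}^{n-1}|y|^i\lambda(\omega\zeta^i)$. For a given $\omega$ we build an admissible sequence block by block. When $n$ terms have been chosen, the definition of $\lambda$ provides a next block $u$, of length $k$, with
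$$G_{\omega\zeta^n}(u)\ge\lambda(\omega\zeta^n)+(k-1)h\ge\sum_{i=0}^{k-1}|y|^i\lambda(\omega\zeta^{n+i}).$$
Multiply by $|y|^n$ and add these inequalities. Whenever a block ends at the index $n'$, we obtain
$$\re\Bigl(\omega\sum_{i=1}^{n'}u_iy^{i-1}\Bigr)\ge L_{n'}(\omega).$$

Now fix $n$. By averaging, there is $\omega$ with $L_n(\omega)\ge\overline\lambda\sum_{i<n}|y|^i$. In the corresponding sequence a block ends at some $n'\in[n,n+5]$, and
$$|U_{n'}(\gamma)|\ge|\gamma|^{n-1}\Bigl|\sum_{i=1}^{n'}u_iy^{i-1}\Bigr|\ge|\gamma|^{n-1}L_{n'}(\omega)\ge n\overline\lambda-5\max|\lambda| .$$
The right side tends to infinity with $n$.
\end{proof}

\subsection{Large bases}

\begin{proposition}\label{large}
For every $\eps\in(0,1]$ there is $q_0$ such that, if $q\ge q_0$ and \eqref{hyp} holds, no number $\gamma$ with $|\gamma|\ge1$ is trapped.
\end{proposition}

\begin{proof}
Suppose that there is a sequence of counterexamples $(\beta,M,\gamma)$ with $q\to\infty$. We omit its index. All limits and all symbols $O$, $o$ refer to this sequence, and inequalities are understood to hold for large indices. Note that $t=o(q)$ and $\eta\to0$.

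A trapped number stays trapped when $M$ decreases, so we may assume $\kappa<2$. By Lemma~\ref{trapped}, $\frac12\le|y|\le1$. After passing to a subsequence, $y\to y_*$, the numbers $\{t\}$ converge, and we are in one of two cases.

\medskip
\noindent{\bf Case A.} Either $\{t\}$ has a limit less than $1$, and we put $b=\{t\}$; or $\{t\}\to1$ with $t(1-\{t\})\le\eps/2$, and we put $b=\{t\}-1$. Thus $b\to b_*\in[0,1)$. Set
$$\mu=\kappa+tb\ge\eps/2,\qquad m=\max\{1,\lfloor\mu\rfloor\},\qquad h=m/q .$$
Then $\mu<2m$ and $t\|t\|\le t|b|\le2m$. We may assume that either $\mu\ge1$ throughout, or $\mu<1$ throughout and $\mu\to\mu_*$.

\medskip
\noindent{\bf Case B.} The number $d=1-\{t\}$ tends to $0$, and $td>\eps/2$. Set $h=\theta$.

\medskip
In both cases $h\to0$ and $\theta\le3h$, so $\lambda/h\ge-1801$ by \eqref{floor}. We shall find a bounded function $\phi\le1$ with positive mean such that
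\begin{equation}\label{goal}
\liminf\lambda(\omega)/h\ge\phi(\omega)
\end{equation}
for all but finitely many $\omega$. Fatou's lemma then gives $\overline\lambda>0$ for large indices, which contradicts Lemma~\ref{average}.

\medskip
\noindent{\bf Step 1: the terms of a worst state are small.}
Fix $\omega$ such that $e_i^*=\re(\omega y_*^{i-1})\ne0$ for $1\le i\le5$. Finitely many other directions will be excluded below. Since $\lambda$ is even, we may assume $e_1=e_1^*>0$.

The indices with $\lambda(\omega)=h$ are harmless for \eqref{goal}. So suppose that $\lambda(\omega)<h$ for infinitely many indices, and keep only these. Choose a safe state $s$ which realizes the infimum defining $\lambda(\omega)$ up to $o(h)$, and for which the maximum is less than $h$. Then
\begin{equation}\label{nogain}
\text{every block from $s$ has gain less than $6h$.}
\end{equation}
Let $x_1,\ldots,x_5$ be a continuation of $s$ with $|x_i|\le\frac12$. We claim that
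\begin{equation}\label{small}
x_i=O(h)\qquad(1\le i\le5).
\end{equation}
Suppose this is known for $x_1,\ldots,x_{i-1}$. The state reached after these terms is safe. Append the block given by Lemma~\ref{short} for $x_i$ and $e_i,e_{i+1}$. We obtain a block from $s$ with gain at least $|x_ie_i|-O(h)$. As $e_i\to e_i^*\ne0$, the claim follows from \eqref{nogain}.

For a carry sequence $w$ of length $k\le5$, we write $x\pm w$ for the continuations $(x_i\pm w_i)_{1\le i\le k}$ of $s$.

\medskip
\noindent{\bf Step 2: Case B.}
Here $t\to\infty$ and $qd\ge t^2d/4\ge\eps t/8$. Since $qh=1+td$, we have $qh=o(t)$ and $h=o(d)$. Put $c=\eps/100$, and consider the carry sequence
$$w=(1,\ 1-d,\ v),\qquad v\in[-c,1-c).$$
If $v<-d/4$, consider also the carry sequence
$$w'=(1,\ 1-d,\ 1+v,\ v'),\qquad v'\in[-c,1-c).$$
Any two consecutive terms $a,a'$ of $w$ or $w'$ satisfy $0\le qa-ta'\le q-ct$. Indeed, either $a\le1$ and $a'\ge c$, or else $a\le1-d/4$ and $a'\ge-c$; in the latter case we use $qd/4\ge\eps t/32\ge2ct$. Adding the $x_i$ changes these expressions by $O(qh)=o(t)$. By Lemma~\ref{test}(a), $x\pm w$ and $x\pm w'$ are blocks.

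Put $R=1+(1-d)y+vy^2$ and $R'=R+y^2(1+v'y)$. If $v<-d/4$, then $|R'-R|\ge c/4$, so one of $R,R'$ has modulus at least $c/8$. Let now $v\ge-d/4$. If $\re y>0$, then $\re(R/y)\ge1-d-c\ge\frac12$, so $|R|\ge\frac14$. If $\re y\le0$, the identity
$$(1-y)R=d(1-y)+(1-d-v)(1-y^2)+v(1-y^3)$$
gives $\re\bigl((1-y)R\bigr)\ge d/2$, so $|R|\ge d/4$.

In every case one of $R,R'$, say $R''$, satisfies $|R''|\ge d/4$. This choice does not depend on $\omega$. We may therefore assume, before fixing $\omega$, that $R''/|R''|$ converges to some $\xi$. If $\re(\omega\xi)\ne0$, one of our blocks has gain $|\re(\omega R'')|-O(h)$, and this exceeds $6h$ because $h=o(d)$. This contradicts \eqref{nogain}. Hence \eqref{goal} holds with $\phi=1$.

\medskip
\noindent{\bf Step 3: the digits in Case A.}
Let $z_1,\ldots,z_5$ be the digits of $x_1,\ldots,x_5$. By \eqref{small},
\begin{equation}\label{digit}
qx_i=z_{i+2}+tx_{i+1}-x_{i+2}=z_{i+2}+o(m)\qquad(1\le i\le3).
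\end{equation}
Since $(x_1)$ is a block, the choice of $s$ gives
\begin{equation}\label{onestep}
\lambda(\omega)/h\ge e_1z_3/m-o(1).
\end{equation}
For $v\in t+\Z$ and $k\in\Z$, the triple
$$w(v,k)=(1,\ v,\ \kappa+tv-k)$$
is a carry sequence whose third digit is $M+1-k$.

\medskip
\noindent{\bf Claim.} \emph{Let $i\in\{1,3\}$, and let $v=b$ or $v=b-1$, with limit $v_*\in(-1,1)$. If $e_i^*+v_*e_{i+1}^*>0$, then $z_{i+2}>\kappa+tv-1$.}

\medskip
Suppose that $z_{i+2}+1\le\kappa+tv$ for infinitely many indices. Add to $x$ the sequence $w(v,k)$ preceded by $i-1$ zeros, where $k$ is $\lfloor\kappa+tv\rfloor$ or $\lfloor\kappa+tv\rfloor+1$. For both choices, the last digit $z_{i+2}+M+1-k$ is at most $M$. It is positive, being $q(1+o(1))$.

The two choices give the last terms $x_{i+2}+\nu$ and $x_{i+2}+\nu-1$, where $\nu=\{\kappa+tv\}$. If $\min\{\nu,1-\nu\}\le\eta+|x_{i+2}|$, one of these is $o(1)$, and we take it. Otherwise they have opposite signs and modulus at most $1-\eta$, and we take the one with the sign of $e_{i+2}$. By Lemma~\ref{test}(b) we obtain a block. Its gain is at least $e_i^*+v_*e_{i+1}^*-o(1)$, against \eqref{nogain}. The claim is proved.

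\medskip
Exclude the directions with $e_1+b_*e_2^*=0$. Call $\omega$ \emph{good} if $e_1(e_1+b_*e_2^*)>0$, and \emph{bad} otherwise.

If $\omega$ is bad, then $b_*>0$ and $e_2^*<0$. The claim, with $i=1$ and $v=b-1$, gives $-z_3<t(1-b)+1-\kappa$. Since $tb<2m$ and $m\ge1$, we get
\begin{equation}\label{bad}
z_3/m\ge-(2/b-1)\qquad\text{for bad }\omega .
\end{equation}
If $\omega$ is good, the claim with $i=1$ and $v=b$ gives $z_3\ge\lfloor\mu\rfloor$. We want to show that
\begin{equation}\label{good}
z_3/m\ge1\qquad\text{for good }\omega .
\end{equation}
It only remains to exclude that $\mu<1$ and $z_3=0$ for infinitely many indices.

\medskip
\noindent{\bf Step 4: the role of $t-t^2$.}
Assume that $\mu<1$ and $z_3=0$, so that $m=1$. Then both continuations $x\pm w(b,1)$ are blocks, because their third digits are $\pm M$, while $b$ and $\mu-1$ have limits in $(-1,1)$. Their gains tend to $\pm\re(\omega R(y_*))$, where
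$$R(Y)=1+b_*Y-(1-\mu_*)Y^2 .$$
If $R(y_*)\ne0$, this contradicts \eqref{nogain} for all but two directions, which we exclude.

Suppose then that $R(y_*)=0$. Since $|y_*|\le1$, this forces $b_*\ge\mu_*>0$. In particular $b=\{t\}$. Now $\mu-b=\kappa+(t-1)b$, which is at least $\eps$ when $t\ge1$. So $b=t<1$, and by \eqref{hyp}
\begin{equation}\label{critical}
\mu-t=\kappa-(t-t^2)\ge0 .
\end{equation}
Therefore $\mu_*=b_*$ and $R(Y)=(1+Y)(1-(1-b_*)Y)$. It follows that $y_*=-1$ and $e_i^*=(-1)^{i-1}e_1$.

The claim with $i=3$ and $v=b$ gives $z_5\ge0$. Hence $qx_3\ge-o(1)$ by \eqref{digit}. Consider $x+w(t-1,1)$, that is,
$$u_1=x_1+1,\qquad u_2=x_2+t-1,\qquad u_3=x_3+\mu-t-1 .$$
Its third digit is $M$. We have $u_3\to-1$, and \eqref{critical} gives $qu_3\ge-q-o(1)$. Extend this continuation by $u_4\in(\eta-1,\eta]$ and $u_5\in[-\eta,1-\eta)$. The fifth digit is a negative integer, and
$$u_5-tu_4+qu_3\ge-q-o(1)>-M-1 .$$
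By Lemma~\ref{test}(b), $u_1,\ldots,u_5$ is a block. Its gain is
$$(u_1-u_2+u_3-u_4+u_5)e_1+o(1)\ge(1-b_*)e_1-o(1),$$
which again contradicts \eqref{nogain}. This proves \eqref{good}.

\medskip
\noindent{\bf Step 5: the mean in Case A.}
Write $\omega=e^{i\psi}$. By \eqref{onestep}, \eqref{bad} and \eqref{good}, inequality \eqref{goal} holds with
$$\phi(\omega)=\begin{cases}|\cos\psi|&\text{if $\omega$ is good,}\\ -(2/b_*-1)\,|\cos\psi|&\text{if $\omega$ is bad.}\end{cases}$$
If $b_*=0$, there are no bad directions and we are done. Otherwise put $\alpha=\arg(1+b_*y_*)$, so that $|\alpha|<\pi/2$ and $|\sin\alpha|\le b_*$. A direction is bad when $\cos\psi\cos(\psi+\alpha)<0$. The integrals of $|\cos\psi|$ over the bad and the good directions are thus $2(1-\cos\alpha)$ and $2(1+\cos\alpha)$. Finally,
$$\Bigl(\frac2{b_*}-1\Bigr)\frac{1-\cos\alpha}{1+\cos\alpha}\le\Bigl(\frac2{b_*}-1\Bigr)\sin^2\alpha\le2b_*-b_*^2<1 .$$
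So $\phi$ has positive mean.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{spectrum}]
Take $M_0(\eps)=2(\sqrt{q_0}+1)^2$, with $q_0\ge1$ from Proposition~\ref{large}. By Lemma~\ref{trapped}, it suffices to show that no $\gamma$ with $|\gamma|\ge1$ is trapped. For $q\ge q_0$ this is the proposition.

For $q<q_0$ we have $M\ge2(1+t+q)$, so every infinite carry sequence with terms in $[-2,2]$ is admissible. At each step choose $u_{n+1}$ with $1\le|u_{n+1}|\le2$ and $u_{n+1}\re(\gamma U_n(\gamma))\ge0$. Since $U_{n+1}(\gamma)=\gamma U_n(\gamma)+u_{n+1}$, we get $|U_{n+1}(\gamma)|^2\ge|U_n(\gamma)|^2+1$.
\end{proof}

\section{A family of exceptional bases}

The inequality $\kappa\ge t-t^2$ allows the carry $1$ to be followed by $t-1$. When it fails, the next two carries can be forced, and this produces small automata in non-Pisot bases.

\begin{proposition}\label{quartic}
Let $M,B,C$ be positive integers such that
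$$f(X)=X^4+MX^2+BX-C=(X^2-tX+q)(X^2+tX-r),$$
where $t,r\in(0,1)$, $q>t+1$, and
\begin{equation}\label{forced}
\frac M{q-t-1}<\min\{t+r,\ 2-t\}.
\end{equation}
Let $\beta$ be a root of $X^2-tX+q$. Then $\beta$ is a non-real algebraic integer of degree $4$ which is not complex Pisot, and $Z_{\beta,M}$ is recognized by a B\"uchi automaton with at most $13$ states.
\end{proposition}

\begin{proof}
Comparing coefficients gives $q=M+t^2+r$. Thus $q-t-1<M$, and \eqref{forced} implies $t+r>1$. The polynomial $X^2+tX-r$ therefore has one root in $(-2,-1)$ and one in $(0,1)$. The other two roots of $f$ are non-real, since $t^2<4q$. So $f$ has no integer root, and its only factorization into monic real quadratics is the displayed one, where $t\notin\Z$. Hence $f$ is irreducible, and $\beta$ has a conjugate less than $-1$.

Let $z\in Z_{\beta,M}$. Its carry sequence $u$ is bounded, and $qu_n=z_{n+2}+tu_{n+1}-u_{n+2}$ shows that $\sup|u_n|\le M/(q-t-1)$. By \eqref{forced},
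\begin{equation}\label{box}
|u_n|<\min\{t+r,\ 2-t\}\qquad\text{for all }n .
\end{equation}
Suppose that $u$ is not zero, and let $u_n$ be its first non-zero term. It is an integer, hence $\pm1$; by symmetry let $u_n=1$. Then $u_{n+1}\in t+\Z$, so $u_{n+1}$ is $t$ or $t-1$. From $z_{n+2}\le M$ we get
$$u_{n+2}\le M-q+tu_{n+1}=-r-t(t-u_{n+1}),$$
and the difference of the two sides is an integer. If $u_{n+1}=t-1$, then $u_{n+2}\le-r-t$, against \eqref{box}. So $u_{n+1}=t$, and then \eqref{box} forces $u_{n+2}=-r$.

The sequence $(1,t,-r,0,0,\ldots)$ is a carry sequence, with digits $1,0,M,B,-C,0,\ldots$. Subtract it from $u$, starting at the position $n$. The result is a carry sequence which satisfies \eqref{box} and vanishes before the position $n+3$. Its digits agree with $z$ from the position $n+5$ on. The argument above used the bound on one digit only, two places after the first non-zero term, so it can be repeated.

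Thus $u$ is a concatenation of the words $(0)$ and $\pm(1,t,-r)$. The pair $(u_{n-1},u_n)$ is always $(0,0)$ or one of
$$\pm(0,1),\quad\pm(1,t),\quad\pm(t,-r),\quad\pm(-r,0),\quad\pm(-r,1),\quad\pm(-r,-1).$$
Take the corresponding $13$ numbers $u_n-\overline\beta u_{n-1}$ as states, all terminal, with $0$ initial. Draw an edge labeled $a\in A_M$ from $\sigma$ to $\beta\sigma+a$ whenever both are states. By \eqref{division}, every word of $Z_{\beta,M}$ labels a path from $0$. Conversely, the values $P_n(\beta)$ along an infinite path are bounded, so its label represents $0$.
\end{proof}

\begin{example}
Take $f(X)=X^4+5X^2+3X-4$ and $M=5$. The real roots of $f$ lie in $(-1.0838,-1.0836)$ and $(0.6268,0.6270)$. Hence
$$0.4566<t<0.4570,\qquad 0.679<r<0.680,\qquad 5.887<q<5.889 .$$
We get $5/(q-t-1)<1.13<t+r<2-t$, so \eqref{forced} holds. Thus $Z_{\beta,5}$ is recognizable, although $5=\lceil|\beta|^2\rceil-1$ and $\beta$ is not complex Pisot. By Theorem~\ref{equiv}, the spectrum $S_5(\beta)$ is closed and discrete.
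\end{example}

\begin{theorem}\label{exceptions}
Let $0<\kappa_0<t_0-t_0^2$. For every large $M$ there is a non-real quartic algebraic integer $\beta_M$, not complex Pisot, such that $Z_{\beta_M,M}$ is recognizable, and
$$2\re\beta_M\to t_0,\qquad M+1-|\beta_M|^2\to\kappa_0\qquad(M\to\infty).$$
\end{theorem}

\begin{proof}
Put $r_0=1-t_0^2-\kappa_0$. Then $t_0,r_0\in(0,1)$ and $t_0+r_0>1$. Take $B=\lfloor t_0M\rfloor$ and $C=\lfloor r_0M\rfloor$. The polynomials $f/M$ converge to $X^2+t_0X-r_0$, which has two simple real roots. For large $M$, therefore, $f$ has a real factor $X^2+tX-r$ with $t\to t_0$ and $r\to r_0$.

The other factor is $X^2-tX+q$ with $q=M+t^2+r$, so $M+1-q\to\kappa_0$. The left side of \eqref{forced} tends to $1$, and the right side has a limit greater than $1$. Proposition~\ref{quartic} applies.
\end{proof}

\section{Automata and on-line division in complex base}

\subsection{Representations of $0$}

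Let $M_0$ be an integer at least equal to the constant $M_0(\frac14)$ of Theorem~\ref{spectrum}.

\begin{theorem}\label{main}
For a non-real number $\beta$ with $|\beta|>1$, the following are equivalent:
\begin{enumerate}
\item $Z_{\beta,M}$ is recognizable for every positive integer $M$,
\item $Z_{\beta,M}$ is recognizable for some $M\ge\max\{M_0,|\beta|^2-\frac34\}$,
\item $\beta$ is a complex Pisot number.
\end{enumerate}
The statement becomes false if $\frac34$ is replaced by a larger constant, whatever the value of $M_0$.
\end{theorem}

\begin{proof}
Theorems~\ref{equiv} and~\ref{pisot} give $(3)\Rightarrow(1)$, and $(1)\Rightarrow(2)$ is clear. Under (2) the spectrum has no accumulation point, and $\kappa\ge\frac14\ge t-t^2$. So Theorem~\ref{spectrum} gives (3).

Given $c>\frac34$, apply Theorem~\ref{exceptions} with $t_0=\frac12$ and $\max\{0,1-c\}<\kappa_0<\frac14$. For all large $M$ we obtain a base which is not complex Pisot, with $M\ge|\beta_M|^2-c$ and $Z_{\beta_M,M}$ recognizable.
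\end{proof}

\begin{corollary}\label{minimal}
Let $\beta$ run over the non-real numbers with $|\beta|>1$ that are not complex Pisot. Then
$$M(\beta)\le\max\bigl\{M_0,\lceil|\beta|^2-\tfrac34\rceil\bigr\}\qquad\text{and}\qquad\limsup_{|\beta|\to\infty}\,\bigl(M(\beta)-|\beta|^2\bigr)=\tfrac14 .$$
\end{corollary}

\begin{proof}
The inequality follows from Theorems~\ref{equiv} and~\ref{main}, and it bounds the upper limit by $\frac14$. The bases of Theorem~\ref{exceptions} satisfy $M(\beta_M)\ge M+1=|\beta_M|^2+\kappa_0+o(1)$, and $\kappa_0$ can be taken arbitrarily close to $\frac14$.
\end{proof}

\subsection{Preprocessing of divisors}

On-line division requires that divisors can be kept away from $0$ by finitely many rewriting rules. A system with this property is said to \emph{allow preprocessing}, see \cite[Definition~5.1]{FP}. By \cite[Theorem~5.4]{FP}, the system $(\beta,A_M)$ allows preprocessing if and only if $S_M(\beta)$ has no accumulation point. Theorem~\ref{main} turns this into an arithmetic condition.

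\begin{corollary}
Let $\beta$ be non-real, $|\beta|>1$, and let $M\ge\max\{M_0,|\beta|^2-\frac34\}$. Then $(\beta,A_M)$ allows preprocessing if and only if $\beta$ is a complex Pisot number. The constant $\frac34$ is optimal.
\end{corollary}

\section{Comments and open questions}

\subsection{The exceptional region}

Call a pair $(\beta,M)$ \emph{exceptional} if $\beta$ is non-real and not complex Pisot, while $Z_{\beta,M}$ is recognizable. Theorems~\ref{spectrum} and~\ref{exceptions} together locate these pairs. As $M\to\infty$, the limit points of $(t,\kappa)$ in the half-plane $\kappa>0$ form exactly the parabolic segment $0<\kappa\le t-t^2$.

\subsection{Open questions}

\begin{itemize}
\item Does Theorem~\ref{main} hold with $M_0=1$? Our proof treats $t/q$ as a small quantity, so it gives no information on the alphabets with $M<M_0$.

\item Can $\eps$ be replaced by $0$ in \eqref{hyp}? The bound $M\ge\lceil|\beta|^2\rceil-1$ would then be correct for large bases outside the strip $0<|\re\beta|<\frac12$.

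\item Under the hypotheses of Theorem~\ref{main}, is $S_M(\beta)$ dense in $\C$ when $\beta$ is not complex Pisot? We have only shown that it has an accumulation point. By Theorem~\ref{exceptions}, such an analogue of Feng's theorem cannot hold with a constant larger than $\frac34$.
\end{itemize}

\end{document}
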